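\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Weak and strong $k$-connectivity games for linear $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-vertex-connectivity game on the edges of $K_n$ when $k$ may grow with $n$. For fixed $k$, Ferber and Hefetz proved that Maker needs exactly $\lfloor kn/2\rfloor+1$ moves. We prove that this formula holds for all $2\le k\le n/200$ and fails for $k\ge 0.499n$. For all $2\le k\le(1/2-\eps)n$ we determine the number of excess moves up to an absolute constant factor: Maker needs $kn/2+\Theta(n/(n-2k))$ moves. We also show that the first player wins the strong game for all $3\le k\le n/200$.
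\end{abstract}

\section{Introduction}

A positional game is given by a finite set $X$, the \emph{board}, and a family $\mathcal F\subseteq 2^X$ of \emph{winning sets}. Two players alternately claim free elements of $X$, one per move. In the \emph{strong game} they are called Red and Blue, Red starts, and whoever first owns a winning set wins. In the \emph{weak}, or \emph{Maker-Breaker}, game Maker wins if she ever owns a winning set, and Breaker wins otherwise.

Our board is $E(K_n)$. The winning sets of the \emph{$k$-vertex-connectivity game} are the spanning $k$-vertex-connected subgraphs. Let $\tau(n,k)$ be the least number of moves within which Maker can win its weak version, with $\tau(n,k)=\infty$ if she cannot win. All our bounds on $\tau$ hold whichever player starts. Maker needs minimum degree $k$, and Breaker can take the last edge of a would-be $k$-regular graph. Hence $\tau(n,k)\ge\lfloor kn/2\rfloor+1$.

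The range in which Maker wins is known asymptotically. The pseudo-random graphs which she builds in the work of Frieze, Krivelevich, Pikhurko and Szab\'o~\cite{FKPS} are $(1/2-o(1))n$-connected, while Beck~\cite{Beck} showed that Breaker can hold her minimum degree to $n/2-\Omega(\sqrt n)$. Her speed has been studied for fixed $k$. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} proved that $\tau(n,k)=kn/2+o(n)$ and asked whether the error term is bounded. Ferber and Hefetz settled this.

\begin{theorem}[\cite{FH2}]\label{th:FH}
Let $k\ge2$ be fixed and let $n\ge n_0(k)$. Then $\tau(n,k)=\lfloor kn/2\rfloor+1$. If $k\ge3$, then Red wins the strong game within this number of moves.
\end{theorem}

Related results are known on random boards~\cite{CFKL,FP} and for biased games~\cite{CM}, but we know of no earlier result on the number of excess moves when $k$ is linear in $n$. It is natural to guess that the formula of Theorem~\ref{th:FH} holds for all $k\le(1/2-\eps)n$. Our main result shows that it does not, and gives the true order of the excess throughout this range.

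\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for every $\eps>0$, every $n\ge n_0(\eps)$ and every $2\le k\le(1/2-\eps)n$,
\[
\frac{kn}{2}+\frac{n}{400(n-2k)}\;\le\;\tau(n,k)\;\le\;\frac{kn}{2}+\frac{Cn}{n-2k}.
\]
The lower bound holds for all $n$ and all $2\le k<n/2$.
\end{theorem}

Thus the excess is bounded if and only if $k/n$ is bounded away from $1/2$. Moreover, $\tau(n,k)>\lfloor kn/2\rfloor+1$ whenever $k\ge0.499n$. The exact formula does hold in a linear range.

\begin{theorem}\label{th:exact}
If $n$ is sufficiently large, then $\tau(n,k)=\lfloor kn/2\rfloor+1$ for every $2\le k\le n/200$.
\end{theorem}

Our lower bounds use only the degrees of Maker's graph, so we also obtain the following.

\begin{corollary}
Theorems~\ref{th:main} and~\ref{th:exact} hold for the minimum-degree-$k$ game as well.
\end{corollary}

As in~\cite{FH1,FH2}, an exact result for the weak game leads to a win in the strong one.

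\begin{theorem}\label{th:strong}
If $n$ is sufficiently large and $3\le k\le n/200$, then Red wins the strong $k$-vertex-connectivity game within $\lfloor kn/2\rfloor+1$ moves.
\end{theorem}

The excess arises as follows. When $k$ is close to $n/2$, Maker has to answer Breaker where he plays. This lets him cut the graph of free edges into $\Theta(n/(n-2k))$ components, and he blocks the last edge in each. For the matching upper bound, Maker maintains an exact fractional solution to her remaining degree requirements and corrects it by an electrical flow after each round. She loses nothing until only a few pseudo-random pieces remain, and a piece of density $d$ costs her $O(1/d)$ extra moves.

Section~\ref{sec:family} describes the graphs Maker builds. Section~\ref{sec:aux} treats three auxiliary games, and Section~\ref{sec:degree} contains the main strategy. Theorems~\ref{th:main} and~\ref{th:exact} are proved in Section~\ref{sec:weak}, and Theorem~\ref{th:strong} in Section~\ref{sec:strong}. Section~\ref{sec:open} lists open problems.

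\subsection{Notation and terminology}

We write $M$ and $B$ for the graphs of Maker and Breaker, and call unclaimed edges \emph{free}. Logarithms are natural. For a function $z$ and a set $S$ let $z(S)=\sum_{v\in S}z(v)$. For edge weights $x$ let $\partial x(v)=\sum_{e\ni v}x_e$. In a bipartite graph with sides $X,Y$, the \emph{imbalance} of $z$ on $S$ is $z(S\cap X)-z(S\cap Y)$. If it is zero, then $z$ is \emph{balanced} on $S$.

We use Gale's theorem~\cite{Gale}. Given a digraph with capacities and with supplies summing to zero, a flow with these supplies exists if and only if the supply of every set is at most the capacity leaving it. The flow can be taken integral if the data are integral. Allowing flow in both directions along each edge gives:
\begin{description}
\item[(G)] Let $z$ be a function on the vertex set $V$ of a bipartite graph. If its imbalance on every $S$ is at most $\eta\,e(S,V\setminus S)$ in absolute value, then $z=\partial w$ for some $w$ with all $|w_e|\le\eta$.
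\end{description}

The game $(G,f)$ is played on $E(G)$, and Maker wins once $d_M(v)\ge f(v)$ for all $v$. We write $r(v)=f(v)-d_M(v)$, and call a position \emph{clean} if $r\ge0$. The \emph{excess} is the number of edges Maker claims minus $f(V(G))/2$.

In auxiliary games Breaker starts, unless stated otherwise, and he may pass. We also let Maker pass, provided her strategy ends after a bounded number of rounds. In actual play she pretends that Breaker passed too, and continues. She combines games on edge-disjoint boards by answering on the board on which Breaker has just played. These are finite games of perfect information. Hence, if a randomized strategy succeeds with positive probability against every deterministic strategy of Breaker, then some deterministic strategy always succeeds.

\section{A family of $k$-vertex-connected graphs}\label{sec:family}

Let $\Gamma_q$ be the complete $q$-partite graph on an equipartition $V=V_1\cup\dots\cup V_q$ of $V(K_n)$. For $\sigma>0$, let $\mathcal G_k(q,\sigma)$ consist of the spanning subgraphs of $\Gamma_q$ with the following properties.
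\begin{enumerate}[(i)]
\item The minimum degree is at least $k$.
\item For every $i$, every $A\subseteq V\setminus V_i$ with $|A|\le\sigma n$ has at least $2|A|$ neighbors in $V_i$.
\item Any two disjoint sets $A,A'$ with $|A|\ge\sigma n$ and $|A'|\ge n/4$ are joined by an edge.
\end{enumerate}

\begin{proposition}\label{prop:conn}
If $k\le n/2$, then every graph in $\mathcal G_k(q,\sigma)$ is $k$-vertex-connected.
\end{proposition}

\begin{proof}
Suppose that deleting a set $S$ with $|S|<k$ disconnects the graph, and let $A$ be a smallest component. At least $n/4$ vertices lie outside $A\cup S$, so $|A|<\sigma n$ by (iii). By (i), $A$ spans an edge. Hence some class satisfies $0<|A\cap V_i|\le|A|/2$. A vertex of $A\cap V_i$ has at least $k$ neighbors outside $V_i$, and by (ii) the set $A\setminus V_i$ has at least $|A|$ neighbors in $V_i$. All these neighbors lie in $A\cup S$. Thus $|S|\ge k$, a contradiction.
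\end{proof}

\section{Auxiliary games}\label{sec:aux}

\subsection{A levelling game}

When $f$ is small compared with the degrees of the board, Maker can reduce $(G,f)$ to a matching game without loss.

\begin{lemma}\label{lem:level}
Let $K\ge2$, let $D$ be a power of $2$, and let $D\le f(v)\le KD$ for all $v\in V(G)$. Let $h,s>0$, $T=f(V(G))/2+1$ and $u=2T/h$. Assume one of the following.
\begin{enumerate}[(a)]
\item Every set of at least $s$ vertices spans more than $2T$ edges. In this case put $z=(K-1)s+Ku$.
\item $G$ is bipartite with sides $X,Y$, where $f(X)=f(Y)$ and $||X|-|Y||\le s$. Any two sets of at least $s$ vertices on opposite sides are joined by more than $2T$ edges. In this case put $z=K(3s+4u)$.
\end{enumerate}
If $\delta(G)>h+2KD+u+2z+1$, then Maker can reach, on her turn, a clean position in which $r\le1$, at most $u+z$ vertices have $r=0$, and every vertex with $r=1$ has $d_B<h$.
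\end{lemma}

\begin{proof}
Call $v$ \emph{heavy} if $d_B(v)\ge h$, and \emph{light} otherwise. In a clean position each player has at most $T$ edges, so at most $u$ vertices are heavy.

Maker plays in phases $j=D,D/2,\dots,1$. At the start of phase $j$ we have $r\le Kj$ everywhere and $r\ge j$ on the light vertices. The \emph{surplus} of $v$ is $r(v)$ if $v$ is heavy, and $\max\{r(v)-j,0\}$ if it is light. To \emph{serve} $v$ is to claim a free edge from $v$ to a light vertex $w$, its \emph{partner}, with $r(w)>\lfloor j/2\rfloor$. Maker uses the first applicable rule.
\begin{enumerate}[(1)]
\item If Breaker has just joined a heavy vertex $v$ of positive surplus to a light vertex, she serves $v$.
\item She claims a free edge between two light vertices of positive surplus.
\item She serves a vertex of positive surplus.
\end{enumerate}
The phase ends when, on her turn, every surplus is zero. Heavy vertices then have $r=0$ and light ones have $\lfloor j/2\rfloor\le r\le j$, as the next phase requires.

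We claim that a phase contains at most $zj$ services. Heavy vertices are served at most $Kuj$ times. When rule (3) is first used, the light vertices of positive surplus span no free edge. In case (a) their total surplus is therefore at most $(K-1)sj$. In case (b) fewer than $s$ of them lie on one side, say $X$. Let $P$ be the total surplus of those in $Y$. So far only heavy vertices have been served, so
\[
j|Y|+P-uj-Kuj\le r(Y)=r(X)\le j|X|+(s+u)Kj .
\]
Hence $P\le(2s+3u)Kj$, and the total surplus of the light vertices is at most $(3s+3u)Kj$. The claim follows in both cases.

A light vertex with $r=\lfloor j/2\rfloor$ has been a partner at least $\lceil j/2\rceil$ times in the phase. So there are at most $2z$ such vertices, and at most $z$ if $j=1$. By rule (1), a vertex which is to be served has at most $h+1+KD$ Breaker edges to light vertices. It has at most $KD$ Maker edges. The bound on $\delta(G)$ thus guarantees a partner.
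\end{proof}

\subsection{A matching game on an almost complete graph}

The greedy rule in the next proof is the one used in~\cite{FH2} for boards whose complement has bounded degree.

\begin{lemma}\label{lem:dense}
Let $G$ have $a_0$ vertices, where $a_0$ is large. Suppose its complement has at most $a_0^2/60$ edges and maximum degree at most $a_0/5$. Moving first, Maker can add an edge to a matching in every move until at most two vertices are unmatched. Moreover, whenever $a\ge3$ vertices are unmatched on her turn, the graph $H$ of pairs among them which are not free edges of $G$ satisfies
\begin{equation}\label{eq:H}
e(H)\le a^2/60+a/2 .
\end{equation}
\end{lemma}

\begin{proof}
Maker picks a vertex $u$ of maximum degree $\Delta$ in $H$, and matches it to a non-neighbor $v$ whose degree in $H$ is as large as possible. Assume that \eqref{eq:H} has held so far.

We first show that $\Delta\le a-2$, so that $v$ exists. For $a\le6$ this follows from \eqref{eq:H}. Let $a\ge7$, put $j=\lfloor a/2\rfloor$, and suppose $\Delta=a-1$. If Maker has made fewer than $j$ moves, then $a_0<2a$ and $\Delta\le a_0/5+j<a-1$, a contradiction. Otherwise, for $1\le i\le j$, her move $i$ turns ago removed at least $a-1-i$ edges from $H$. Applying \eqref{eq:H} to the position $j$ turns ago gives
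\[
\frac{3a^2}{8}-\frac a2\le\sum_{i=0}^{j}(a-1-i)\le\frac{4a^2}{60}+a+j ,
\]
which is false for $a\ge7$.

It remains to restore \eqref{eq:H} when $a\ge5$. By \eqref{eq:H}, the average degree $\bar d$ of $H$ is at most $(a-1)/4$. If $\Delta<2\bar d$, then $2(\Delta+1)\le a$, and so
\[
d_H(v)\ge\frac{\bar da-\Delta(\Delta+1)}{a-1-\Delta}\ge2\bar d-\Delta .
\]
Thus $d_H(u)+d_H(v)\ge2\bar d$ in all cases. After Breaker's reply, $H$ has at most $(1-4/a)e(H)+1\le(a-2)^2/60+(a-2)/2$ edges.
\end{proof}

\subsection{A positive minimum degree game on a pseudo-random graph}

Here Maker works along a random nested sequence of vertex sets, as in iterative absorption (see~\cite{BGKLMO}).

\begin{lemma}\label{lem:vortex}
There is an absolute constant $C_0$ such that, for every $d_0>0$, the following holds for some $\rho>0$, all $d\in[d_0,1]$ and all large $m$. Let $G$ be bipartite with both sides of size $m$. Suppose $\delta(G)\ge dm/2$ and
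\begin{equation}\label{eq:disc}
\big|e(S,T)-d|S||T|\big|\le\rho m^2\quad\text{for all $S,T$ on opposite sides.}
\end{equation}
Then Maker wins $(G,1)$ with excess at most $C_0/d$.
\end{lemma}

\begin{proof}
Choose a large absolute constant $t_*$, then $t^*$ large in terms of $d_0$, and then $\rho$ small. Let $U_0=V(G)$. Maker secretly forms $U_{i+1}$ by keeping each vertex of $U_i$ independently with probability $1/2$. Put $m_i=2^{-i}m$, $t_i=dm_i$ and $R_i=U_{i+1}\setminus U_{i+2}$. Let $I$ be the first index with $t_I\le t_*$.

\medskip\noindent\textbf{The strategy.} Maker \emph{settles} vertices in steps $i=0,\dots,I-1$. In step $i$ all unsettled vertices lie in $U_i$. A vertex of $U_i$ is \emph{heavy} in this step if it has at least $t_i/100$ Breaker edges inside $U_i$, or at least $dm/8$ Breaker edges in total. To \emph{serve} an unsettled vertex $v$, Maker claims a free edge from $v$ to an unsettled non-heavy vertex of $R_i$, which settles both ends. If there is no such edge, then $v$ is \emph{stuck}, and she claims any free edge at $v$, which settles $v$ alone. She uses the first applicable rule.
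\begin{enumerate}[(1)]
\item If Breaker has just joined an unsettled heavy vertex $v$ to a non-heavy vertex, she serves $v$.
\item She claims a free edge between two unsettled vertices of $U_i\setminus U_{i+1}$, which settles both.
\item She serves an unsettled vertex which is heavy or lies outside $U_{i+1}$.
\end{enumerate}
The step ends when no rule applies. After the last step she claims one edge at each unsettled vertex. If she cannot follow these instructions, she forfeits.

\medskip\noindent\textbf{Likely properties.} Call $i<I$ \emph{early} if $t_i>t^*$, and \emph{late} otherwise. Put $\beta_i=d/1000$ and $w_i=0$ for early $i$. Put $\beta_i=t_i^{-1/3}$ and $w_i=2t_i^{-1/4}/d$ for late $i$. Then $\beta_i\ge t_i^{-1/3}$ always, and $\sum w_i\le1/d$. Fix a strategy of Breaker. We show that with positive probability the following hold, the last three for all $i<I$.
\begin{description}
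\item[(P1)] For $i\le I+1$, each side of $U_i$ has $m_i\pm m_i^{0.6}$ vertices.
\item[(P2)] Any two sets of at least $\beta_im_i$ vertices on opposite sides of $U_i$ are joined by more than $m_it_i^{1/5}$ edges.
\item[(P3)] For every $Z\subseteq U_i$ with $|Z|\le10\beta_im_i$, at most $w_i$ vertices of $U_i$ have fewer than $t_i/20$ neighbors in $R_i\setminus Z$.
\item[(P4)] By the end of step $i$, Breaker has at most $m_it_i^{1/5}$ edges inside $U_i$. At most $m_it_i^{-4/5}$ vertices of $U_{i+1}$ are settled before step $i$.
\end{description}
Since the $t_i$ form a geometric sequence, the failure probabilities below have a small sum. Property (P1) follows from Chebyshev's inequality.

The play up to the end of step $j$ depends only on $U_0,\dots,U_{j+2}$, and Breaker makes at most $|U_j|+1$ moves in that step. So the expected number of his edges inside $U_i$ at the end of step $i$ is $O(\sum_{j\le i}m_j4^{j-i})=O(m_i)$. The expected number of heavy vertices in any step is therefore $O(1/d)$. A vertex of $U_{i+1}$ which is settled in a step $j<i$ was heavy in that step. The expected number of such vertices is thus $O(\sum_{j<i}2^{j-i}/d)=O(m_i/t_i)$. By Markov's inequality, (P4) fails with probability $O(t_i^{-1/5})$. All these implicit constants are absolute.

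Let $i$ be early. By Chernoff's inequality, every vertex of $U_i$ has at least $t_i/10$ neighbors in $R_i$, except with probability $2m_ie^{-\Omega(t_i)}$. This gives (P3). For (P2), put $a_{xy}=\one[xy\in E(G)]-d$ and
\[
J_i=m_i^{-4}\sum a_{xy}a_{xy'}a_{x'y}a_{x'y'},
\]
where $x,x'$ range over one side of $U_i$ and $y,y'$ over the other. By \eqref{eq:disc}, $J_0\le4\rho$. Hence $J_i$ has mean at most $4\rho+O(1/m_i)$, and its variance is $O(1/m_i)$. By Cauchy--Schwarz and (P1), $|e(S,T)-d|S||T||\le2J_i^{1/4}m_i^2$ inside $U_i$. So, except with probability $O_{d_0}(1/m_i)$, the sets in (P2) are joined by at least $d\beta_i^2m_i^2/2>m_it_i^{1/5}$ edges.

For late $i$, condition on the sizes of the sides of all the sets $U_j$, subject to (P1). The first late set has bounded size. By \eqref{eq:disc} and the counting lemma, the graph it induces is within total variation distance $0.01$ of a binomial random bipartite graph with edge probability $d$. We may therefore work in that model. There, (P2) fails with probability at most $2^{4m_i}\exp(-m_it_i^{1/3}/8)$. If (P3) fails, then some $\ell=\lceil w_i/2\rceil$ vertices on one side send fewer than $\ell t_i/20$ edges to $R_i\setminus Z$. The expected number of these edges is at least $\ell t_i/5$, so this has probability at most $e^{-\ell t_i/20}$. The vertices and $Z$ can be chosen in $\exp(O((\ell+m_it_i^{-1/3})\log t_i))$ ways. As $\ell t_i\ge m_it_i^{-1/4}$, a union bound gives (P3).

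\medskip\noindent\textbf{The outcome.} Assume (P1)--(P4). We show by induction that at most $w_i$ vertices get stuck in step $i$. Each of the following is at most $\beta_im_i/100$: the number of heavy vertices, the number of vertices stuck earlier, the number of vertices of $U_{i+1}$ settled earlier, and the error in (P1).

Consider the first use of rule (3). By (P2) and (P4), one side of $U_i\setminus U_{i+1}$ then has fewer than $\beta_im_i$ unsettled vertices. The numbers of unsettled vertices on the two sides of $G$ differ by at most the number of stuck vertices. Hence the other side of $U_i\setminus U_{i+1}$ has at most $2\beta_im_i$ unsettled vertices. It follows that the set $Z$ of vertices of $R_i$ which are settled or heavy never exceeds $10\beta_im_i$ in size during the step.

No unsettled vertex was heavy at the end of the previous step. By rule (1), a vertex being served therefore has at most $t_i/50+1$ Breaker edges to non-heavy vertices of $U_i$. So a stuck vertex has fewer than $t_i/20$ neighbors in $R_i\setminus Z$, and (P3) completes the induction.

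In particular, vertices get stuck only in late steps, where $|U_i|$ is bounded. By rule (1), a stuck vertex has Breaker degree at most $dm/8+O_{d_0}(1)$, and the same holds for the vertices left after the last step. Hence the required free edges exist. At most $1/d+|U_I|\le(1+4t_*)/d$ of Maker's moves settle only one vertex.
\end{proof}

An \emph{$(m,d,\rho)$-pair} is a bipartite graph which satisfies \eqref{eq:disc}, has sides of size between $(1-\rho)m$ and $m$, and has minimum degree at least $0.8dm$.

\begin{corollary}\label{cor:pair}
For every $d_0>0$ there is $\rho>0$ such that the following holds as $m\to\infty$. Let $G$ be an $(m,d,\rho)$-pair with $d\in[d_0,1]$. Let $f$ be positive, integral and balanced, with $f(v)=(1+o(1))\xi d_G(v)$ uniformly in $v$, where $\xi=o(1)$. Then Maker wins $(G,f)$ with excess at most $C_0/d$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:level}(b) with $K=3/d$, $s=2m\sqrt{\rho/d}$ and $h=\sqrt T$. Here $T=o(m^2)$, so $h,u,KD=o(m)$, and $z/m$ is as small as we wish if $\rho$ is small. In the resulting position both sides contain the same number $m'$ of vertices with $r=1$. The free edges between them form a graph with minimum degree at least $dm'/2$ which satisfies \eqref{eq:disc} with error $2\rho m'^2$. Now apply Lemma~\ref{lem:vortex}.
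\end{proof}

\section{A prescribed degree game}\label{sec:degree}

In this section Maker needs almost half of the board. The family $\mathcal F$ below will later provide connectivity.

\begin{theorem}\label{th:degree}
Fix $\eps,\delta\in(0,1/2)$ and let $n$ be large. Let $G$ be a $\delta n$-edge-connected bipartite graph on $n$ vertices, and let $x^0:E(G)\to[\delta,1/2-\eps]$ be such that $f=\partial x^0$ is integral. Let $\mathcal F$ be a family of sets of at least $n/\log n$ edges each, with $\sum_{F\in\mathcal F}e^{-x^0(F)/10}\le1$. Then Maker can win $(G,f)$ with excess at most $24C_0/(\eps\delta)$, while claiming at least $x^0(F)/10$ edges of every $F\in\mathcal F$.
\end{theorem}

\subsection{Three lemmas}

The first lemma tells Maker how fast to lower her fractional solution. It rests on the decomposition of a graph by density, a case of the principal partition of a submodular function (see~\cite{Fuj}).

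\begin{lemma}\label{lem:y}
Let $\lambda>0$. One can assign to every graph $N$ a set $A(N)\subseteq V(N)$ and numbers $y_e(N)\in[0,1]$, zero for $e\notin E(N)$, with the following properties.
\begin{enumerate}[(i)]
\item Every vertex of $A(N)$ has at least $\lambda$ neighbors in $A(N)$, and $y_e(N)=0$ unless $e\subseteq A(N)$. Moreover, $y_e(N)\ge1-2\lambda/\delta(N)$ for every edge $e$.
\item If $N'\subseteq N$, then $A(N')\subseteq A(N)$ and $y_e(N')\le y_e(N)$. Moreover, $\sum_e(y_e(N)-y_e(N'))$ is at most the number of edges of $N\setminus N'$ inside $A(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu>0$ the function $g(U)=e_N(U)-\mu|U|$ is supermodular, so it has a largest maximizer $U_\mu(N)$. Let $\Psi_N(\mu)$ be its maximum. Let $g'$ and $U'$ be the function and the largest maximizer for some $N'\subseteq N$ and $\mu'\ge\mu$. For $U=U_\mu(N)$ we have
\[
g(U\cup U')-g(U)\ge g(U')-g(U\cap U')\ge g'(U')-g'(U\cap U')\ge0 ,
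\]
so $U'\subseteq U$. Define $A(N)=U_\lambda(N)$ and, for $e\in E(N)$,
\[
y_e(N)=\lambda\int_\lambda^\infty\one[e\subseteq U_\mu(N)]\,\mu^{-2}\,d\mu .
\]
Both are monotone in $N$. Deleting a vertex from a maximizer cannot increase $g$, and $U_\mu(N)=V(N)$ for $\mu\le\delta(N)/2$. This gives (i).

The function $\Psi_N$ is piecewise linear with slope $-|U_\mu|$, so $(\Psi_N(\mu)/\mu)'=-e_N(U_\mu)/\mu^2$. Hence $\sum_ey_e(N)=\Psi_N(\lambda)$. Now (ii) follows from $\Psi_{N'}(\lambda)\ge e_{N'}(A(N))-\lambda|A(N)|$.
\end{proof}

The second lemma gives an order in which vertices can be finished.

\begin{lemma}\label{lem:order}
For all $\mu,\rho\in(0,1)$ there is $\gamma\in(0,\mu]$ such that the following holds for large $n$. Let $N$ be bipartite with at most $n$ vertices and $\delta(N)\ge2\mu n$, and let $A\subseteq V(N)$. Then $V(N)\setminus A$ can be partitioned into a sequence of sets, each of one of two types:
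\begin{itemize}
\item a \emph{single}, that is, one vertex with at least $\gamma n$ neighbors in the union of $A$ and the earlier sets;
\item a set inducing an $(m,d,\rho)$-pair with both sides of size $m$, with $d\ge\mu^2$, and with minimum degree at least $0.9dm\ge\gamma n$.
\end{itemize}
The sum of $1/d$ over the pairs is at most $2|V(N)\setminus A|/(\mu n)$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,0.05)$ with $(2/\rho)^\eta\le1+\rho/2$, and then choose $\gamma$ small. Append singles as long as possible. If a nonempty set $Z$ remains, then $\delta(N[Z])\ge\mu n$. Choose sets $X',Y'$ of a common size $m$ on opposite sides of $Z$ which maximize $dm^\eta$, where $d=e(X',Y')/m^2$. By averaging, $dm^\eta\ge\mu(\mu n)^\eta$. Hence $d\ge\mu^2$ and $m\ge\mu^{1+1/\eta}n$.

By maximality and averaging, subsets of $X'$ and $Y'$ of size at least $\rho m/2$ have density at most $d+\rho/2$. So $e(S,T)\le d|S||T|+\rho m^2/2$ for all $S\subseteq X'$ and $T\subseteq Y'$, and passing to complements gives \eqref{eq:disc}. Next, delete any vertex $v$ of the pair together with a vertex of degree at most $dm$ on the other side. Maximality gives $dm^2-d(v)-dm\le dm^2(1-1/m)^{2-\eta}$, so the degree $d(v)$ of $v$ in the pair is at least $0.9dm$. Append this pair and continue.

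Let $T\supseteq Y'$ be the set of vertices of $Z$ with at least $\gamma n$ neighbors in $X'$. Then $e(X',T)\ge\mu nm-\gamma n^2\ge\mu nm/2$, while $e(X',T)\le dm|T|$ by maximality. So $|T|\ge\mu n/(2d)$. All of $T$ is appended before the next pair is chosen, which proves the last assertion.
\end{proof}

The third lemma concerns electrical flows; see~\cite{LP} for background. For an edge $e=uv$ of a bipartite graph $N$ put $b_e=\one_u+\one_v$. Let $Q=\sum_{e\in N}b_eb_e^{\top}$, and let $Q^+$ be its pseudo-inverse. Changing signs on one side turns $Q$ into the Laplacian. Thus the range of $Q$ consists of the vectors which are balanced on every component. For such a vector let $R(b)=b^\top Q^+b$. The function $R$ is convex, and $|b^\top Q^+b'|\le\sqrt{R(b)R(b')}$. The effective resistance between $u$ and $v$ is $R(\one_u+\one_v)$ if they lie on opposite sides, and $R(\one_u-\one_v)$ otherwise.

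\begin{lemma}\label{lem:elec}
Consider bipartite graphs on at most $n$ vertices.
\begin{enumerate}[(i)]
\item In a $t$-edge-connected graph with $t\ge n^{0.9}$, all effective resistances are $O(n^2/t^3)$.
\item Let $N_1\supseteq\dots\supseteq N_T$ all contain the edge $g$, where $T\le n^2$. Put $i_t(e)=b_e^\top Q_t^+b_g$ for $e\in N_t$, and $i_t(e)=0$ otherwise. Then $\sum_e\max_ti_t(e)^2=O(\log^2n)\,b_g^\top Q_T^+b_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After deleting at most $t/2$ edges, the graph is connected with minimum degree at least $t/2$, so its diameter is at most $6n/t$. Hence any two vertices are joined by $\lfloor t^2/(12n)\rfloor$ edge-disjoint paths of length at most $6n/t$.

(ii) We have $\sum_ei_t(e)b_e=b_g$. So $\langle i_j,i_t\rangle=b_g^\top Q_j^+b_g=\|i_j\|^2$ for $j\le t$. Thus the increments $i_t-i_{t-1}$, where $i_0=0$, are pairwise orthogonal. We finish with the Rademacher--Menshov argument. Write $[1,t]$ as a union of $O(\log n)$ dyadic intervals and apply Cauchy--Schwarz in each coordinate. For each of the $O(\log n)$ lengths, the squared norms of the increments over the dyadic intervals of that length sum to at most $\|i_T\|^2$.
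\end{proof}

\subsection{Proof of Theorem~\ref{th:degree}}

Implicit constants may depend on $\eps$ and $\delta$. Put
\[
L=\log n,\qquad\xi=L^{-2},\qquad s=n^{0.95},\qquad\lambda=\eps\delta n/4,\qquad\mu=\lambda/(3n).
\]
Take $\rho$ from Corollary~\ref{cor:pair} with $d_0=\mu^2$, and take $\gamma$ from Lemma~\ref{lem:order} with $\mu$ and $\rho/2$. Put $a_e=(x^0_e-\xi)/y_e(G)$. Since $y_e(G)\ge1-\eps/2$, we have $0\le a_e\le1/2-3\eps/4$.

Maker maintains a \emph{network} $N\subseteq G$ of free edges, with weights $x$. Initially $N=G$ and $x=x^0$. The network only shrinks. Its vertices outside $A(N)$ are called \emph{dead}. We first describe the strategy, leaving the choice of Maker's edge in a round to Step~4 below.

\medskip\noindent\textbf{Tasks.} Maker performs one task at a time. To \emph{discard} an edge is to delete it from $N$ without claiming it. A task discards $\lfloor\eps/(4\xi)\rfloor$ edges per round, or fewer if it has fewer left to discard. There are two kinds of task.
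\begin{itemize}
\item To \emph{remove} a dead vertex $v$, which is then called \emph{outgoing}, she discards its edges until at most $\sqrt n$ remain. Then $v$ leaves $N$, and its remaining edges form the \emph{star}. Let $p$ be the probability vector on the leaves which is proportional to the weights of these edges. Claimed edges are deleted from the star, and $p$ is conditioned on the remaining leaves. The task ends, and the star is dropped, when $r(v)=0$.
\item To \emph{trim} a vertex of a pair, she discards its edges which leave the pair.
\end{itemize}

\noindent\textbf{Sweeps.} The tasks are grouped into sweeps, which are repeated until $N$ is empty. A sweep starts by applying Lemma~\ref{lem:order} to $N$ and $A(N)$. Maker removes the singles in reverse order, and then trims all vertices of the pairs. Finally she deletes the pairs from $N$. From then on she plays on each of them separately, according to Corollary~\ref{cor:pair}. If there is no dead vertex, the sweep is an idle task lasting one round.

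There is one exception to this order. The \emph{damage} of a dead vertex is the number of its edges which were spent, as defined below, from the round of its death on. Before each task, as long as some vertex of $N$ has damage at least $n/L$, Maker removes a vertex of largest damage. Such removals are called \emph{urgent}.

\medskip\noindent\textbf{Rounds.} In a round Maker claims an edge $e^*$ of $N$ or of the star, or passes, and then Breaker moves. She passes in the first round. The edges of $N$ claimed in the round are \emph{spent}. If there are none, an arbitrary edge of $N$ is declared spent. Let $N'$ be $N$ without the spent and the discarded edges. The new weights are
\begin{equation}\label{eq:update}
x'_e=x_e-a_e\big(y_e(N)-y_e(N')\big)+w_e,\qquad w_e=b_e^\top\psi ,
\end{equation}
where the vector $\psi$ is chosen to preserve (I1) below. There are at most $n^2$ rounds.

\medskip\noindent\textbf{Repairs.} A cut of a component of $N$ is \emph{thin} if it has fewer than $s$ edges and at least two vertices on each side. If after a round there is a thin cut and no star, then, before anything else, Maker performs the repair described in Step~1.

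\medskip
Maker forfeits if a star survives for more than $\sqrt n/L$ rounds, or if the potential of Step~4 exceeds $n^3$. We prove by induction that, until she forfeits, the following hold at the start of every round.
\begin{description}
\item[(I1)] $\partial x=r$ on $V(N)$. If there is a star at $v$, this reads $\partial x+r(v)p=r$.
\item[(I2)] $|x_e-\xi-a_ey_e(N)|\le L^{-3}$ for all $e\in N$. In particular, $\xi/2\le x_e\le1/2-\eps/2$.
\item[(I3)] Every vertex of $N$ which is not outgoing has degree at least $\gamma n/2$.
\item[(I4)] Every cut of a component with at least two vertices on each side has at least $s/2$ edges. An outgoing vertex of $N$ has degree more than $\sqrt n$. The leaves of the star lie in one component.
\end{description}

\noindent\textbf{Step 1: repairs and (I4).} Start with the partition of $N$ into components, and let $W$ denote the current set of edges between different parts. As long as some part has a cut with fewer than $L^5\max\{|W|,s\}$ edges, split it along this cut. While $|W|=o(n)$, (I3) shows that every part has at least $\gamma n/4$ vertices, unless it consists of the outgoing vertex alone. So there are $O(1)$ splits, and $|W|\le sL^{O(1)}$ at the end.

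Let $X,Y$ be the sides of $G$. For each ordered pair $(P,P')$ of distinct parts, the edges between $P\cap X$ and $P'\cap Y$ form a \emph{block}. View a block $E$ as an arc from $P$ to $P'$ of capacity $\lfloor|E|/2\rfloor$. Give each part the imbalance of $r$ on it as its supply. Consider a union of parts with $a$ edges in leaving blocks and $a'$ edges in entering blocks. By (I1) and (I2), its supply is at most $a/2-(\eps a+\xi a')/2$. By (I4) for the preceding round, either $a+a'=0$ or $a+a'\ge\sqrt n/2$. There are $O(1)$ blocks, so Gale's condition holds and there is an integral flow.

Maker claims from each block exactly the number of edges given by this flow. She can do so within $|W|$ moves, by answering Breaker in the same block. Afterwards $r$ is balanced on every part. In particular, if the outgoing vertex is a part, then it has $r=0$ and its removal is complete. She deletes $W$ and Breaker's new edges from $N$, obtaining $N'$, and lowers each $x_e$ by $a_e(y_e(N)-y_e(N'))$. By Lemma~\ref{lem:y}(ii), the resulting error in (I1) has $\ell_1$-norm $O(|W|)$. It is balanced on every part, and the parts are still $\frac12L^5\max\{|W|,s\}$-edge-connected. By (G), she can restore (I1) by changing every weight by $O(L^{-5})$. No thin cut remains.

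A star is formed only when there is no thin cut, and its formation deletes at most $\sqrt n$ edges from $N$. At most $2\sqrt n/L$ further edges are deleted while it exists. This proves (I4). It also shows that components split only in repairs. The parts of size at least $\gamma n/4$ created in all repairs form a laminar family, and each repair increases the number of its minimal members. Hence there are $O(1)$ repairs. Together they delete $O(n^{0.96})$ edges.

\medskip\noindent\textbf{Step 2: sweeps and (I3).} A task lasts $O(\xi n)$ rounds, and each vertex is the object of at most two tasks. So a sweep lasts $O(\xi n^2)$ rounds. A dead vertex of $N$ died in the current sweep or in the previous one. Hence a sweep contains $O(\xi n^2)/(n/L)=O(n/L)$ urgent removals.

We bound the damage by an argument familiar from the box game~\cite{CE}. Choose $T=O(\xi n)$ such that the total damage caused during any task is at most $T/2$. Let $Z$ be the sum of $\exp(\mathrm{damage}(v)/T)$ over the dead vertices of $N$. Let $D$ be the largest damage at the start of a task. Apart from a term $1$ for each newly dead vertex, the task adds at most $(e^{1/2}-1)e^{D/T}$ to $Z$. If $D\ge n/L$, it also deletes a term of size at least $e^{D/T}$. So $Z\le3n\exp(n/(LT))$ between tasks, and every damage is at most $n/L+O(TL)=o(n)$.

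Let $A$ be the set $A(N)$ at the start of a sweep. To each vertex we assign some of its edges.
\begin{itemize}
\item To a single we assign its at least $\gamma n$ edges to $A$ and the earlier sets.
\item To a vertex of a pair we assign its edges in the pair.
\item To a vertex of $A$ we assign its at least $\lambda$ edges inside the current set $A(N)\subseteq A$. If it has died, we use the last moment before its death.
\end{itemize}
Until the vertex becomes outgoing, it can lose these edges only through damage, repairs, and urgent removals of neighbors. So it loses $o(n)$ of them. This proves (I3). It also shows that the next sweep starts with $\delta(N)\ge\lambda-o(n)\ge2\mu n$, and that each pair is an $(m,d,\rho)$-pair when it leaves $N$.

\medskip\noindent\textbf{Step 3: the effect of a round.} For a star edge $e=vu$ with leaf $u$, define $b_e=\one_u-p$. Put $b_{e^*}=0$ if Maker passes. Let $Q$ be the matrix of $N$ at the start of the round. By (I3) and (I4), every component is $s/4$-edge-connected, possibly after deleting an outgoing vertex of degree less than $s/4$. A unit flow from that vertex can be spread evenly over its more than $\sqrt n$ edges. By Lemma~\ref{lem:elec}(i) and convexity, for all edges $e$ of $N$ and of the star,
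\begin{equation}\label{eq:R}
R(b_e)=O(n^{-1/2}),\qquad\text{and}\qquad R(b_e)=O(n^{-0.85})\ \text{ if there is a star.}
\end{equation}

Suppose there is a star at $v$, and it loses the set $J$ of at most two leaves. With primes denoting new values,
\[
r(v)p-r'(v)p'=(r(v)-r'(v))\,p+\sum_{u\in J}c_{vu}b_{vu},\qquad\text{where }c_{vu}=\frac{r'(v)p_u}{1-p(J)} .
\]
The star always has $(1-o(1))\sqrt n$ edges, whose weights were $(1+o(1))\xi$ when it was formed. Hence $0\le c_{vu}=O(\xi)$. Put $c_e=0$ for the other star edges. For $e\in N$ put
\[
c_e=\begin{cases}a_e(y_e(N)-y_e(N'))&\text{if }e\in N',\\ x_e+w_e&\text{if }e\notin N',\end{cases}
\]
where $w_e=b_e^\top\psi$ also for the deleted edges.

At most $L^2$ edges are deleted, so $N$ and $N'$ have the same components. The error which $\psi$ has to correct in \eqref{eq:update} is a linear combination of the vectors $b_e$, so it lies in the range of the matrix of $N'$. Thus $\psi$ exists and (I1) is preserved. Subtracting the old identity (I1) from the new one gives $Q\psi=\sum_ec_eb_e-b_{e^*}$. Therefore
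\begin{equation}\label{eq:w}
w_g=b_g^\top Q^+\Big(\sum_ec_eb_e-b_{e^*}\Big)\qquad\text{for all }g\in N.
\end{equation}
By \eqref{eq:R} and Lemma~\ref{lem:y}(ii), $\max|w_g|\le O(n^{-1/2})(1+L^2\max|w_g|)$. So $\max|w_g|=O(n^{-1/2})$. By (I2), a deleted edge of $N$ thus has $c_e=a_ey_e(N)+(1+o(1))\xi$. Discarded edges have a dead end, so at most two deleted edges lie inside $A(N)$. Lemma~\ref{lem:y}(ii) now gives
\begin{equation}\label{eq:mass}
c_e\ge0,\qquad\sum_ec_e\le2\Big(\frac12-\frac{3\eps}4\Big)+\frac\eps4+o(1)\le1-\eps .
\end{equation}

Fix an edge $g$, and sum over the rounds so far which started with $g\in N$. By \eqref{eq:w}, \eqref{eq:mass} and Cauchy--Schwarz,
\[
\sum_{\text{rounds}}w_g^2\le2\sum_{\text{rounds}}\sum_e\big(c_e+\one[e=e^*]\big)\big(b_g^\top Q^+b_e\big)^2 .
\]
The coefficients of an edge $e$, over the rounds in which it belongs to $N$, sum to at most $2$. By Lemma~\ref{lem:elec}(ii) and \eqref{eq:R}, these terms contribute $O(L^2n^{-1/2})$. Star edges give at most $n^{3/2}$ nonzero terms, each of size $O(n^{-1.7})$. Hence
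\begin{equation}\label{eq:var}
\sum_{\text{rounds}}w_g^2=O(n^{-0.2}).
\end{equation}

\noindent\textbf{Step 4: Maker's choice and (I2).} We use a potential in the style of~\cite{ES,AKSS}. In a given round, let $c_F=\sum_{e\in F\cap N}c_e$ and $m_F=\one[e^*\in F\cap N]$, and let $w_g=0$ for $g\notin N$. With products taken over the rounds played so far, put
\[
\Phi=\sum_{g\in E(G)}\Big(\prod(1+L^5w_g)+\prod(1-L^5w_g)\Big)+\sum_{F\in\mathcal F}e^{-x^0(F)/10}\prod\Big(1+\frac{c_F-m_F}2\Big).
\]
All factors are positive, and $\Phi\le n^2$ after the first round. By \eqref{eq:w}, a round changes $\Phi$ by $\sum_ec_e\alpha_e-\alpha_{e^*}$, where the numbers $\alpha_e$ are known at its start and a pass has value $0$. Let $\alpha=\max\{0,\max_e\alpha_e\}$. Since $\sum_up_ub_{vu}=0$, every star has an edge with $\alpha_e\ge0$.

Maker chooses as follows. \emph{If there is a star, then with probability $\eps$ she claims a star edge with $\alpha_e\ge0$. In all other cases she makes a move, possibly a pass, of value $\alpha$.}

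The expected value of her move is at least $(1-\eps)\alpha$. By \eqref{eq:mass}, $\sum c_e\alpha_e\le(1-\eps)\alpha$ whatever Breaker does. So $\Phi$ is a nonnegative supermartingale, and it exceeds $n^3$ with probability at most $1/n$. A star needs at most $2\xi\sqrt n$ of Maker's moves. By Chernoff's inequality, with probability $1-o(1)$ no star survives for more than $\sqrt n/L$ rounds. So Maker forfeits with probability $o(1)$.

We have $1+z\ge e^{z-z^2}$ for $|z|\le1/2$. Hence $\Phi\le n^3$ and \eqref{eq:var} imply $|\sum_{\text{rounds}}w_g|=O(L^{-4})$ for every $g$. The quantity $x_g-\xi-a_gy_g(N)$ starts at $0$. It changes by $w_g$ in a round, and by $O(L^{-5})$ in each of the $O(1)$ repairs. By Lemma~\ref{lem:y}(ii), it is unchanged when dead vertices leave $N$. This proves (I2) and completes the induction.

\medskip\noindent\textbf{Step 5: the outcome.} Assume Maker does not forfeit. Every vertex leaves $N$ either by a removal, which ends with $r=0$, or in a pair. When a pair leaves, it has no edges to the rest of $N$ and all its vertices are dead. By (I1) and (I2), $r$ is then balanced on the pair and equals $(1+o(1))\xi$ times the degree. So Corollary~\ref{cor:pair} applies. Different sweeps apply Lemma~\ref{lem:order} to disjoint sets of dead vertices. Hence the total excess is at most
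\[
\sum_{\text{pairs}}\frac{C_0}{d}\le\frac{2C_0}{\mu}=\frac{24C_0}{\eps\delta}.
\]

Finally, let $F\in\mathcal F$. Each $a_ey_e(N)$ decreases from $x_e^0-\xi$ to $0$. Its decrease in a round is at most $c_e$, and the total decrease over all edges in repairs is $O(n^{0.96})$. So $\sum_{\text{rounds}}c_F\ge(1-o(1))x^0(F)$. Since $1+(c_F-m_F)/2\ge\exp(c_F/4-m_F)$, the bound $\Phi\le n^3$ gives
\[
|E(M)\cap F|\ge\Big(\frac14-\frac1{10}-o(1)\Big)x^0(F)-3L\ge\frac{x^0(F)}{10}.
\]
This proves Theorem~\ref{th:degree}.\qed

\section{The Maker-Breaker $k$-vertex-connectivity game}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By Theorem~\ref{th:FH}, we may assume that $k$ exceeds a large absolute constant. Let $q=10^4$ and $\sigma=1/(100q)$, and let $\ell$ be a large constant. Maker claims only edges of $\Gamma_q$, in three stages.

\medskip\noindent\textbf{Stage I.} Maker builds an expander from random edges, an idea taken from~\cite{Kri}. Every vertex $v$ has $\ell$ \emph{requests} for each class $V_i$ not containing it. To meet such a request, Maker claims $vw$, where $w$ is uniformly random among the vertices of $V_i$ with $vw$ free and $d_M(w)<1000q^2\ell$. Call a vertex \emph{heavy} if $d_B\ge n/50$, and \emph{light} otherwise. Maker uses the first applicable rule, and the stage ends when none applies.
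\begin{enumerate}[(1)]
\item If Breaker has just joined a heavy vertex $v$ with $d_M(v)<k$ to a light vertex, she joins $v$ to a light vertex.
\item Among the vertices with an unmet request she picks one of largest Breaker degree, and meets one of its requests.
\item She joins a heavy vertex with $d_M<k$ to a light vertex.
\end{enumerate}
After $T$ moves there are at most $100(T+1)/n$ heavy vertices. So $T\le q\ell n+(T+1)/2$, that is, $T\le2q\ell n+1$. Hence there are $O(1)$ heavy vertices, and rule (1) ensures that the edges required by (1) and (3) exist. Only $O(\sqrt n)$ vertices reach Breaker degree $\sqrt n$, so all requests of a vertex are met while its Breaker degree is $O(\sqrt n)$. Every random choice is therefore made among at least $0.99n/q$ vertices. At the end of the stage, heavy vertices have $d_M=k$ and light vertices have $d_M=O(1)$, with a bound independent of $k$.

Property (ii) of $\mathcal G_k(q,\sigma)$ fails with probability at most
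\[
q\sum_{1\le a\le\sigma n}\big[(en/a)^3(4qa/n)^\ell\big]^a<1/4 .
\]
For sets $A,A'$ as in (iii), every $v\in A$ has $\ell$ requests for a class containing at least $n/(5q)$ vertices of $A'$. Each of them lands in $A'$ with conditional probability at least $0.1$. So (iii) fails with probability at most $3^n0.9^{\ell\sigma n}<1/4$. Thus Maker can ensure both properties.

\medskip\noindent\textbf{Stage II.} Let $G$ consist of the free edges of $\Gamma_q$ between light vertices, and let $f=k-d_M$. Then $\delta(G)\ge0.97n$, and the complement of $G$ has at most $n^2/(2q)+O(n)$ edges. As $k$ is large, Lemma~\ref{lem:level}(a) applies with $K=2.1$, $h=0.1n$ and $s=0.101n$. Indeed, $T\le n^2/400+1$, $KD\le0.011n$, $u\le0.051n$ and $z\le0.22n$. Maker reaches a position in which a set $U$ of at least $0.72n$ vertices has $d_M=k-1$, and all other vertices have $d_M=k$.

\medskip\noindent\textbf{Stage III.} At most $n^2/(2q)+kn+1\le|U|^2/60$ pairs in $U$ are not free edges of $\Gamma_q$. Each vertex of $U$ lies in at most $n/q+n/50+h+k\le|U|/5$ such pairs. Maker follows Lemma~\ref{lem:dense} until one or two vertices are unmatched. She then claims a free edge of $\Gamma_q$ at each of them. These edges exist, since Breaker makes at most $n/2+1$ moves in this stage.

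\medskip
Maker has now made $\lfloor kn/2\rfloor+1$ moves. Her graph lies in $\mathcal G_k(q,\sigma)$, so it is $k$-vertex-connected by Proposition~\ref{prop:conn}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
By Theorem~\ref{th:exact} we may assume $k>n/200$. Let $\eps'$ be the largest number of the form $2^{-j}$ with $\eps'\le(n-2k)/(4n)$. For a given $\eps$ it takes finitely many values, so we may treat it as fixed. Let $q=100/\eps'$ and $\sigma=1/(8000q)$.

Form a bipartite graph $G$ on the $2n$ vertices $v^+,v^-$, for $v\in V(K_n)$, as follows. Represent each edge $uv$ of $\Gamma_q$ by exactly one of $u^+v^-$ and $v^+u^-$, chosen independently at random. If $|S|\le n$, the expected number of edges leaving $S$ is at least $|S|n/5$. By Chernoff's inequality and a union bound, we may fix $G$ such that at least $|S|n/10$ edges leave every such $S$, and all degrees are $(1-1/q)n/2+O(n^{2/3})$.

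Choose a balanced $f$ with values in $\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$ such that $f(v^+)+f(v^-)=k$ for all $v$, except that one sum is $k+1$ if $kn$ is odd. The constant weight $k/((1-1/q)n)$ has degree sums $f+O(n^{2/3})$. By (G), changing each weight by $o(1)$ gives weights $x^0$ with $\partial x^0=f$. They lie in $[1/300,1/2-\eps']$.

Identify $E(G)$ with $E(\Gamma_q)$. Let $\mathcal F$ consist of the edge sets between a vertex and a class not containing it, and of the edge sets between $A$ and $A'$ as in property (iii). There are $O(n)$ sets of the first kind, each of size $\Omega(n)$. There are at most $3^n$ of the second kind, each of size $\Omega(n^2)$. So Theorem~\ref{th:degree} applies with $\delta=1/300$.

Maker's graph has minimum degree at least $k$ and satisfies (iii). Every vertex has at least $n/(4000q)=2\sigma n$ neighbors in each other class, which gives (ii). By Proposition~\ref{prop:conn} she wins within $(kn+1)/2+7200C_0/\eps'$ moves, and $1/\eps'\le8n/(n-2k)$.
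\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Put $t=n-2k$. If $n<40t$, the bound follows from $\tau(n,k)\ge\lfloor kn/2\rfloor+1$. Otherwise let $p$ be the largest power of $2$ with $p\le n/(40t)$. Let $d_F(v)$ be the number of free edges at $v$, and define the \emph{slack} of $v$ by
\[
g(v)=d_F(v)-2(k-d_M(v))=t-1+d_M(v)-d_B(v).
\]
If $g(v)<0$ on Breaker's turn, he wins by claiming edges at $v$. So assume that $g\ge0$ on each of his turns. On these turns the total slack is at most $Z=nt$.

To \emph{clear} a set $S$, Breaker claims free edges inside $S$ until none is left. Each of his moves lowers $g(S)$ by $2$. Maker's reply raises it by $2$ if her edge lies inside $S$, and by at most $1$ otherwise. Hence, while $S$ is being cleared, Maker claims at most $Z$ edges which are not inside $S$.

\medskip\noindent\textbf{Stage I.} Breaker takes an equipartition $X\cup Y$ of the vertices. He clears $X$ and then $Y$. At least $n^2/4-4Z$ free edges remain.

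Suppose now that the vertices are partitioned into pairs of sets $(X_i,Y_i)$, and that each of the $e$ free edges joins some $X_i$ to the corresponding $Y_i$. Breaker splits these sets equitably as $X_i^0\cup X_i^1$ and $Y_i^0\cup Y_i^1$. He chooses the labels so that at least $e/2$ free edges join sets with the same label. He clears $\bigcup_i(X_i^0\cup Y_i^1)$ and then $\bigcup_i(X_i^1\cup Y_i^0)$. The number of pairs has doubled, and at least $e/2-2Z$ free edges remain.

He stops when there are $p$ pairs. By induction, at least $n^2/(4p)-4Z$ edges are then free. Each pair contains at most $\lceil n/(2p)\rceil^2\le1.11\,n^2/(4p^2)$ of them.

The \emph{need} of a pair is the sum of $\max\{k-d_M(v),0\}$ over its vertices. By the definition of slack, the pairs of need at most $2$ together contain at most $Z/2+2p\le Z$ free edges. The other pairs contain at least $n^2/(4p)-5Z\ge n^2/(8p)$ free edges. So at least $0.45p$ pairs have need at least $3$.

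\medskip\noindent\textbf{Stage II.} Every further move of Maker lies within one pair. Whenever she lowers the need of a pair to exactly $2$, at most one free edge would lower it to $0$, and Breaker claims that edge. Hence every pair which had need at least $3$ ends with a vertex of degree greater than $k$ in $M$. Maker therefore makes at least $kn/2+0.225p$ moves. Since $p>n/(80t)$, this exceeds $kn/2+n/(400t)$.
\end{proof}

\section{The strong $k$-vertex-connectivity game}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
By Theorem~\ref{th:FH} we may again assume that $k$ is large. Red follows Maker's strategy from the proof of Theorem~\ref{th:exact}, and $B$ now denotes Blue's graph. If $kn$ is odd, Red finishes in $\lceil kn/2\rceil$ moves, before Blue can. So let $kn$ be even.

Call Blue \emph{late} if $\Delta(B)>k$. He then needs at least $kn/2+1$ moves, so Red wins by finishing within that number. Call a vertex \emph{full} if $d_B\ge k$. As in~\cite{FH1,FH2}, Red saves a full vertex for his last edge.

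Consider Red's turn in Stage III when six vertices are unmatched. Both players have $kn/2-3$ edges, and $e(H)\le3$ by \eqref{eq:H}. For any vertex $x$ among the six, Red can claim a free edge avoiding $x$ which leaves at most one edge of $H$ on the other four vertices. This is clear if $e(H)\le1$. If some $u\ne x$ has $d_H(u)\ge2$, he matches $u$ to a non-neighbor other than $x$. Otherwise he takes two edges of $H$ and joins an end of one to an end of the other, avoiding $x$.

If one of the six vertices is full, Red takes it as $x$. Otherwise he takes any $x$. In that case, unless Blue is late, counting degrees shows that the six vertices have $d_B=k-1$ and all others have $d_B=k$. Blue's next edge differs from Red's, so it either makes him late or makes one of the four remaining vertices full.

On Red's next turn we therefore have $e(H)\le2$, and either Blue is late or one of the four vertices is full. One of the three perfect matchings on these four vertices avoids $H$. Red claims one of its edges, keeping for later an edge with a full end if there is one. If Blue does not take the remaining edge, Red claims it and wins in $kn/2$ moves. If Blue takes it, then Blue is late. Red claims a free edge of $\Gamma_q$ at each of its ends and wins in $kn/2+1$ moves.
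\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\begin{description}
\item[The range of the exact formula.] Let $c^*$ be the supremum of all $c$ such that $\tau(n,k)=\lfloor kn/2\rfloor+1$ for all large $n$ and all $2\le k\le cn$. We have shown that $1/200\le c^*\le0.499$, and have optimized neither constant. It would be interesting to determine $c^*$.

\item[Values of $k$ very close to $n/2$.] Our upper bound needs $n$ to be large in terms of $n/(n-2k)$, while the lower bound does not. Maker can still achieve minimum degree $n/2-O(\sqrt{n\log n})$, see~\cite{AKSS}. For such $k$, Breaker forces $\Omega(\sqrt{n/\log n})$ excess moves. We do not know whether the excess is $O(n/(n-2k))$ there as well.

\item[The strong game for larger $k$.] We have not determined the outcome of the strong game for $k>n/200$. By Theorem~\ref{th:main}, when $k$ is close to $n/2$ either player can force the other to make many excess moves. A winning strategy for Red, if one exists, would have to compare the losses of the two players.
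\end{description}

\end{document}
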